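\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\oo}{\mathfrak o}

\begin{document}

\title{A short proof of the Casselman-Shalika formula for the Shalika model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sakellaridis computed the spherical vector in the Shalika model of an unramified principal series of $\GL_{2n}$. We give a short proof of his formula, with no Casselman basis and no functional equations. In the Hecke recursion, the only effect of the Shalika character is to force vanishing along one wall, and a combination of $2^n$ zonal spherical functions of $\GL_n$ satisfies this condition by symmetry.
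\end{abstract}

\subjclass[2020]{Primary 22E50; Secondary 11F70}

\maketitle

\section{Introduction}

Let $F$ be a non-archimedean local field of any characteristic, with ring of integers $\oo$, and put $G=\GL_{2n}(F)$. For $a,b\in\GL_n(F)$ and $X\in\Mat_n(F)$ write
\[
d(a,b)=\begin{pmatrix}a&\\&b\end{pmatrix},\qquad
u(X)=\begin{pmatrix}I&X\\&I\end{pmatrix}.
\]
The products $s=d(g,g)u(X)$ form the Shalika subgroup $S$. It carries the character $\Psi(s)=\psi(\tr X)$, where $\psi$ is a character of $F$ of conductor $\oo$. A \emph{Shalika functional} on a representation $\pi$ of $G$ is a linear form $\Lambda$ with $\Lambda\circ\pi(s)=\Psi(s)\Lambda$ for all $s\in S$. When $\pi$ is an unramified principal series with spherical vector $\phi_K$, one wants to know the function
\[
\Omega(g)=\Lambda(\pi(g)\phi_K).
\]

For $n=1$ this is a Whittaker function, and the case $n=2$ is contained in the work of Bump, Friedberg and Ginzburg \cite{BFG}. For general $n$, Sakellaridis \cite{Sa1} expressed $\Omega$ as an alternating sum over the Weyl group of $\Sp_{2n}$. His proof uses the method of Casselman and Shalika \cite{C,CS}, in the form given to it by Hironaka \cite{H}. It expands a distribution in the Casselman basis, shows that most coefficients vanish, and finds the others from two functional equations. It also relies on multiplicity one \cite{JR} and on Bernstein's continuation theorem. The later extensions to spherical varieties \cite{Sa2} and to the metaplectic group \cite{KM} follow the same method, and we know of no proof for general $n$ that does not.

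The proof given here needs none of these steps. The function $\Omega$ is determined by its values at the matrices $g_\lambda=d(\varpi^\lambda,I)$ with $\lambda_1\ge\dots\ge\lambda_n$, and these vanish unless $\lambda_n\ge0$. We observe that for $\lambda_n\ge0$ the minuscule Hecke relations at $g_\lambda$ are \emph{the same as for the trivial character of $S$}, and that they reach no further than the wall $\lambda_n=-1$. So it is enough to find an $S$-invariant eigenfunction that vanishes on this wall. Zonal spherical functions of $\GL_n$ provide $2^n$ invariant eigenfunctions, and Sakellaridis's alternating sum is a combination of them with the required vanishing. This gives $\Omega/\Omega(1)$ for every value of the parameter. The constant $\Omega(1)$ is then read off from one limit.

Several of the ideas have earlier sources. Solving the minuscule Hecke recursion is Shintani's method for Whittaker functions \cite{Sh}. Recursions of this kind are used for other models in \cite{KMS} and \cite{CZ}, and there are Hecke-algebraic treatments of the Whittaker case in \cite{GK,L}. Meeting a boundary condition by adding reflected solutions is the method of images, or Bethe ansatz; van Diejen and Emsiz \cite{DE} use it for Hall-Littlewood functions of type $BC$. The open orbit integral of section \ref{secopen}, and its comparison with an intertwining integral, are taken from \cite[\S7]{Sa1}, although we prove what we need. Fixing a constant by leading asymptotics goes back to Harish-Chandra. The contribution of this paper is the reduction to the trivial character.

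Section \ref{secprelim} states the theorem and the three classical facts about $\GL_m$ that we use. Sections \ref{secrec} and \ref{sectriv} prove the formula up to its constant. Section \ref{secopen} computes the constant in a region of convergence, and section \ref{seccont} removes the restriction to that region. Section \ref{secremark} shows that the first of the classical facts follows from the same recursion.

\section{Notation and statement of the theorem}\label{secprelim}

Let $\varpi$ be a uniformizer, $q$ the order of the residue field, and $t=q^{-1}$. In $G_m=\GL_m(F)$ we have the subgroup $K_m=\GL_m(\oo)$ and the upper triangular subgroup $P_m=A_mN_m$, with $A_m$ diagonal, $N_m$ unipotent, and modular character $\delta_m$. We drop the index when $m=2n$. Haar measures give volume $1$ to integral points, and $R_g$ denotes right translation.

For $\mu\in\mathbb Z^m$, let $\varpi^\mu$ be the diagonal matrix with entries $\varpi^{\mu_i}$, and let $|\mu|=\sum\mu_i$. We call $\mu$ \emph{dominant} if $\mu_1\ge\dots\ge\mu_m$, and a \emph{partition} if in addition $\mu_m\ge0$. For $y\in(\mathbb C^\times)^m$, let $I(y)$ be the normalized unramified principal series of $G_m$ with spherical vector
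\[
\phi_y(z\varpi^\mu k)=y^\mu\,\delta_m^{1/2}(\varpi^\mu)\qquad(z\in N_m,\ k\in K_m).
\]
We are concerned with
\[
\chi=(x_1,\dots,x_n,x_n^{-1},\dots,x_1^{-1}),\qquad x\in(\mathbb C^\times)^n,
\]
and we write $\phi_K$ for $\phi_\chi$. Restriction to $K$ identifies every $I(\chi)$ with one space $V$. A family of functionals $\Lambda_\chi$ is called \emph{rational}, or \emph{regular} at a point, if $\Lambda_\chi(\phi)$ is so as a function of $x$ for each $\phi\in V$. Let $\phi_B\in V$ be the characteristic function of the upper triangular Iwahori subgroup $B$. Let $w_0$ be the antidiagonal $n\times n$ permutation matrix, and put
\[
\xi=\begin{pmatrix}&I\\w_0&\end{pmatrix},\qquad g_\lambda=d(\varpi^\lambda,I).
\]
By the Iwasawa decomposition of $G$ and the Cartan decomposition of $G_n$, the sets $Sg_\lambda K$ with $\lambda\in\mathbb Z^n$ dominant cover $G$.

We regard $\chi$ as a diagonal element of $\Sp_{2n}(\mathbb C)$ and write $e^\lambda$ for the function $x^\lambda$. The set $\Phi_{Sp}^+$ of positive roots consists of the long roots $x_i^2$ and the set $\Phi_{Sp}^{S+}$ of short roots $x_i/x_j$, $x_ix_j$ ($i<j$). Its half-sum is $\rho=(n,\dots,1)$. The set $\Phi_{GL}^+$ of positive roots of $\GL_{2n}$ restricts to $\Phi_{Sp}^+$, each short root occurring twice and each long root once. The Weyl group $\Gamma$ permutes and inverts the $x_i$, and $\mathcal A=\sum_{w\in\Gamma}(-1)^{l(w)}w$. Weyl's denominator is
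\begin{equation}\label{weyl}
\Delta=e^\rho\prod_{\alpha\in\Phi_{Sp}^+}(1-e^{-\alpha})
=(-1)^ne^{-\rho}\prod_{\alpha\in\Phi_{Sp}^+}(1-e^{\alpha}),
\end{equation}
and $x$ is a \emph{regular element} if $\Delta(x)\neq0$. Finally, put
\begin{gather*}
v=\prod_{i=1}^n\frac{1-t^i}{1-t},\qquad
\zeta=\prod_{\alpha\in\Phi_{Sp}^+}(1-te^\alpha),\\
p_\lambda=\frac1{v\Delta}\,\mathcal A\Big(e^{\rho+\lambda}\prod_{\alpha\in\Phi_{Sp}^{S+}}(1-te^{-\alpha})\Big).
\end{gather*}
Each $p_\lambda$ is a Laurent polynomial in $x$, because $\Delta$ divides every alternating one.

\begin{theorem}\label{thm}
Let $\lambda$ range over the dominant elements of $\mathbb Z^n$.
\begin{enumerate}[\upshape(i)]
\item For every $x$ and every Shalika functional on $I(\chi)$, we have $\Omega(g_\lambda)=0$ if $\lambda_n<0$, and
\[
\Omega(g_\lambda)=\Omega(1)\,\delta^{1/2}(g_\lambda)\,p_\lambda(x)\qquad\text{if }\lambda_n\ge0.
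\]
\item There is a rational family $\Lambda_\chi$ of Shalika functionals, regular wherever $\zeta(x)\ne0$, with the normalization
\begin{equation}\label{norm}
\Lambda_\chi(R_{\xi^{-1}}\phi_B)=(-1)^nq^{-n(2n-1)}\,e^{-\rho}\prod_{\alpha\in\Phi_{GL}^+}(1-e^\alpha).
\end{equation}
Its spherical function is given for $\lambda_n\ge0$ by
\begin{equation}\label{main}
\Omega(g_\lambda)=\prod_{\alpha\in\Phi_{Sp}^+}(1-q^{-1}e^\alpha)\cdot\delta^{1/2}(g_\lambda)\,
\mathcal A\Big(e^{\rho+\lambda}\prod_{\alpha\in\Phi_{Sp}^{S+}}(1-q^{-1}e^{-\alpha})\Big).
\end{equation}
\item If $\zeta(x)\ne0$, the space of Shalika functionals on $I(\chi)$ has dimension one. The right side of \eqref{main} is non-zero for some partition $\lambda$ if and only if $x$ is a regular element and $\phi_K$ generates $I(\chi)$. In that case $\Lambda_\chi\neq0$.
\end{enumerate}
\end{theorem}

This contains Theorem 2.1 of \cite{Sa1} and the existence statement that accompanies it. The normalization there is written for $\Lambda\circ R_{\xi^{-1}}$, the functional attached to $\xi S\xi^{-1}$. It has a constant $Q$, independent of $\chi$, where we find $(-1)^nq^{-n(2n-1)}$. The two constants are not equal, and ours is computed directly in section \ref{secopen}. The proof of (i) uses only the Hecke eigenvalues of $\phi_K$, so (i) also holds for every reordering of $\chi$ and for the irreducible spherical subquotient.

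We shall use the following three facts.

\smallskip
\emph{Macdonald's formula} (\cite[Ch.~V]{M}, \cite[Theorem 4.2]{C}; see also section \ref{secremark}). If $y\in(\mathbb C^\times)^n$ has distinct coordinates and $\lambda$ is dominant, then
\begin{equation}\label{mac}
\int_{K_n}\phi_y(k\varpi^\lambda)\,dk=\frac{\delta_n^{1/2}(\varpi^\lambda)}{v}
\sum_{w\in S_n}w\Big(y^\lambda\prod_{i<j}\frac{1-ty_j/y_i}{1-y_j/y_i}\Big).
\end{equation}

\emph{The Gindikin-Karpelevich formula} (\cite[\S3]{C}, for the Weyl element $\xi$). Let $N'\subset G$ be the group of lower triangular unipotent matrices whose upper left $n\times n$ block is $I$. If $|y_1|<\dots<|y_{2n}|$, then, with absolute convergence,
\begin{equation}\label{gk}
\int_{N'}\phi_y(z)\,dz=\prod_{i<j,\ j>n}\frac{1-ty_i/y_j}{1-y_i/y_j}.
\end{equation}

\emph{Kato's criterion} (\cite[\S2]{Ka}; the condition there on stabilizers in the Weyl group is automatic for $\GL_m$). The vector $\phi_y$ generates $I(y)$ if and only if $y_i/y_j\ne q$ for all $i<j$. Thus $\phi_K$ generates $I(\chi)$ if and only if $\zeta(x)\neq0$. This is needed only in section \ref{seccont}.

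\section{The recursion}\label{secrec}

For a function $f$ on $G_m/K_m$ and $1\le r\le m$, put
\begin{equation}\label{hecke}
T_rf(g)=\sum_{\epsilon\in\{0,1\}^m,\ |\epsilon|=r}\delta_m^{-1/2}(\varpi^\epsilon)\int_{N_m(\oo)}f(gz\varpi^\epsilon)\,dz.
\end{equation}
This is the usual Hecke operator $q^{-r(m-r)/2}\sum_hf(gh)$, summed over the cosets $hK_m\subset K_m\varpi^{(1^r)}K_m$, where $(1^r)=(1,\dots,1,0,\dots,0)$ has $r$ ones. Indeed, these cosets form a Grassmannian over the residue field. Its Schubert cells are the $N_m(\oo)$-orbits of the $\varpi^\epsilon$, and they have $q^{r(m-r)/2}\delta_m^{-1/2}(\varpi^\epsilon)$ points. Hence $T_r\phi_y$ is a spherical vector of $I(y)$, and evaluation at $1$ gives
\[
T_r\phi_y=\sigma_r(y)\phi_y,
\]
where $\sigma_r$ is the $r$-th elementary symmetric function.

For $\theta=\Psi$ or $\theta=1$, let $\mathcal E_\theta$ be the space of functions $f$ on $G/K$ with
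\[
f(sg)=\theta(s)f(g)\quad(s\in S),\qquad T_rf=\sigma_r(\chi)f\quad(1\le r\le n).
\]
For any Shalika functional on $I(\chi)$ we have $\Omega\in\mathcal E_\Psi$. If $f\in\mathcal E_\Psi$ and $X\in\Mat_n(\oo)$, then $f(g_\lambda)=f(g_\lambda u(X))=\psi(\tr\varpi^\lambda X)f(g_\lambda)$. Therefore
\begin{equation}\label{support}
f(g_\lambda)=0\qquad\text{if }\lambda_n<0.
\end{equation}

\begin{proposition}\label{proprec}
Suppose that $f'\in\mathcal E_1$ satisfies $f'(1)=1$, and that $f'(g_\mu)=0$ for every dominant $\mu$ with $\mu_n=-1$. Then $f(g_\nu)=f(1)f'(g_\nu)$ for every $f\in\mathcal E_\Psi$ and every partition $\nu$.
\end{proposition}

\begin{proof}
For dominant $\mu$ put $b_\mu=f(g_\mu)-f(1)f'(g_\mu)$. Then $b_0=0$, and $b_\mu=0$ when $\mu_n=-1$. We prove $b_\nu=0$ by induction, ordering partitions first by size and then lexicographically. Let $\nu$ have $r\ge1$ non-zero parts, and apply \eqref{hecke} at $g_\lambda$, where $\lambda$ is the partition $\nu-(1^r)$.

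Write $z\in N(\oo)$ as $u(X)d(z_1,z_2)$, and split $\epsilon=(\epsilon',\epsilon'')$ into halves. Then
\[
g_\lambda z\varpi^\epsilon=u(\varpi^\lambda X)\,d(h,h)\,d(c,I),\qquad
h=z_2\varpi^{\epsilon''},\quad c=h^{-1}\varpi^\lambda z_1\varpi^{\epsilon'}.
\]
Let $c=k\varpi^\mu k'$ with $k,k'\in K_n$ and $\mu$ dominant, so that $d(c,I)\in d(k,k)g_\mu K$. Since $\varpi^\lambda X$ is integral, $g_\lambda z\varpi^\epsilon$ lies in $(\ker\Psi)g_\mu K$. The eigenvalue equations for $f$ and $f'$ at $g_\lambda$ are therefore identical. Subtracting them gives
\begin{equation}\label{rec}
\sigma_r(\chi)\,b_\lambda=\sum_\mu a_\mu b_\mu,\qquad a_\mu>0,
\end{equation}
where the sum is over those $\mu$ that arise from some $z$ and $\epsilon$.

The matrix $\varpi c$ is integral, so $\mu_n\ge-1$, and we may discard every $\mu$ that is not a partition. Taking determinants gives $|\mu|=|\nu|-2|\epsilon''|$, so $\mu$ precedes $\nu$ if $\epsilon''\ne0$. If $\epsilon''=0$, then $c\in K_n\varpi^{\lambda+\epsilon'}$, because $\varpi^\lambda z_1\varpi^{-\lambda}$ is integral. In this case $\mu$ is the decreasing rearrangement of $\lambda+\epsilon'$, and for every $j$
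\[
\mu_1+\dots+\mu_j\le\lambda_1+\dots+\lambda_j+\min(j,r)=\nu_1+\dots+\nu_j.
\]
So $\mu$ precedes or equals $\nu$, and $\mu=\nu$ does occur, for $\epsilon'=(1^r)$. By induction, \eqref{rec} reduces to $0=a_\nu b_\nu$.
\end{proof}

\section{The trivial character}\label{sectriv}

We now construct $f'$. Let $y$ be one of the $2^n$ points $(x_1^{\pm1},\dots,x_n^{\pm1})$. Put $\tilde y=(y_1,\dots,y_n,y_1^{-1},\dots,y_n^{-1})$ and
\[
f_y(g)=\int_{K_n}\phi_{\tilde y}(d(k,k)g)\,dk.
\]
Since $\tilde y$ is a permutation of $\chi$, we have $T_rf_y=\sigma_r(\chi)f_y$. The function $f_y$ is left invariant under the $u(X)$, because $\phi_{\tilde y}$ is. It is also left invariant under the $d(h,h)$. Indeed, $h\mapsto\phi_{\tilde y}(d(h,h)g)$ transforms on the left under $P_n$ by $\delta_n$, and integration over $K_n$ is a $G_n$-invariant functional on such functions. Thus $f_y\in\mathcal E_1$.

Moreover, $\phi_{\tilde y}(d(a,I))=|\det a|^{n/2}\phi_y(a)$. So when $x$ is a regular element and $\lambda$ is dominant, \eqref{mac} gives
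\begin{equation}\label{fy}
f_y(g_\lambda)=\frac{\delta^{1/2}(g_\lambda)}{v}\sum_{w\in S_n}w\Big(y^\lambda\prod_{i<j}\frac{1-ty_j/y_i}{1-y_j/y_i}\Big).
\end{equation}

\begin{proposition}\label{propsol}
For every $x$ there is an $f'\in\mathcal E_1$ with $f'(g_\lambda)=\delta^{1/2}(g_\lambda)p_\lambda(x)$ for all dominant $\lambda$. Furthermore $p_0=1$, and $p_\mu=0$ when $\mu_n=-1$.
\end{proposition}

\begin{proof}
First let $x$ be a regular element, and consider the symmetric function
\[
C(y)=\prod_i\frac1{1-y_i^{-2}}\prod_{i<j}\frac{1-t(y_iy_j)^{-1}}{1-(y_iy_j)^{-1}}.
\]
Since $\Delta$ is alternating, \eqref{weyl} gives
\[
p_\lambda(x)=\frac1v\sum_{w\in\Gamma}w\Big(C(x)\,x^\lambda\prod_{i<j}\frac{1-tx_j/x_i}{1-x_j/x_i}\Big).
\]
The $\Gamma$-orbit of $x$ consists of the permutations of the $2^n$ points $y$. Hence, by \eqref{fy},
\begin{equation}\label{images}
\delta^{1/2}(g_\lambda)\,p_\lambda(x)=\sum_yC(y)f_y(g_\lambda),
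\end{equation}
and we take $f'=\sum_yC(y)f_y$. By \eqref{images}, each value $f'(g)$ is a Laurent polynomial in $x$. So $f'$ extends to all $x$, and it stays in $\mathcal E_1$ by continuity.

If $\mu_n=-1$, then $e^{\rho+\mu}$ does not involve $x_n$. The reflection $x_n\mapsto x_n^{-1}$ permutes $\Phi_{Sp}^{S+}$, so it fixes the expression under $\mathcal A$ in the definition of $p_\mu$. Hence $p_\mu=0$.

Finally, $p_0=\sum_yC(y)$ by \eqref{images}. Let $x_1$ tend to $0$ or to $\infty$, the other variables being fixed and generic. The terms with $y_1\to0$ tend to zero. The remaining terms tend to the corresponding sum in $n-1$ variables, which is $1$ by induction (for $n=1$ it is an empty product). A Laurent polynomial in $x_1$ with limit $1$ at both $0$ and $\infty$ equals $1$.
\end{proof}

Part (i) of the theorem follows from \eqref{support} and Propositions \ref{proprec} and \ref{propsol}.

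\section{The integral over the open orbit}\label{secopen}

Let $D$ be the region $|x_1|<\dots<|x_n|<1$, and put $\beta=\prod_{\alpha\in\Phi_{Sp}^{S+}}(1-e^\alpha)$. We have
\begin{equation}\label{conj}
\xi\,d(g,g)u(X)\,\xi^{-1}=\begin{pmatrix}g&\\&w_0gw_0\end{pmatrix}\begin{pmatrix}I&\\w_0X&I\end{pmatrix}.
\end{equation}
Embed $A_n$ in the unimodular group $S$ by $a\mapsto d(a,a)$. The inducing character and $\delta$ are trivial on $d(a,w_0aw_0)$, so for $\phi\in I(\chi)$ we may form
\[
J(\phi)=\int_{A_n\backslash S}\phi(\xi s)\Psi(s)^{-1}\,ds.
\]

\begin{proposition}\label{propJ}
For $x\in D$, the integral $J$ converges absolutely and is a Shalika functional. It satisfies
\[
J(\phi_K)=\zeta/\beta,\qquad J(R_{\xi^{-1}}\phi_B)=q^{-n(2n-1)}/v.
\]
\end{proposition}

\begin{proof}
Use the Iwasawa coordinates $s=d(z,z)u(X)d(k,k)$, with $z\in N_n$ and $k\in K_n$. By \eqref{conj} and the left invariance of $\phi$ under $d(z,I)$,
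\[
J(\phi)=\iiint\phi\big(\eta(z,X)\,\xi\,d(k,k)\big)\psi(-\tr X)\,dX\,dz\,dk,
\]
where
\[
\eta(z,X)=\begin{pmatrix}I&\\w_0zX&w_0zw_0\end{pmatrix}.
\]
The map $\eta$ is a measure-preserving bijection onto $N'$, and the integrand is bounded by a constant times $|\phi_K(\eta(z,X))|$. So the integral converges absolutely by \eqref{gk}. Equivariance follows from the invariance of $ds$.

Next take $\lambda=(m,\dots,m)$. Then $g_\lambda$ commutes with $d(k,k)$, and
\[
\eta(z,X)\,\xi\,g_\lambda=d(I,\varpi^mI)\,\eta(z,\varpi^{-m}X)\,\xi.
\]
The first factor on the right contributes $(x_1\cdots x_n)^{-m}q^{mn^2/2}$, and the substitution $X\mapsto\varpi^mX$ contributes $q^{-mn^2}$. Since $\delta^{1/2}(g_\lambda)=q^{-mn^2/2}$, part (i) of the theorem gives
\[
J(\phi_K)\,(x_1\cdots x_n)^m\,p_\lambda(x)=\iint\phi_K(\eta(z,X))\,\psi(-\varpi^m\tr X)\,dX\,dz.
\]
By \eqref{images}, the left side is $J(\phi_K)\sum_yC(y)\prod_i(x_iy_i)^m$. As $m\to\infty$, only the term $y=(x_1^{-1},\dots,x_n^{-1})$ survives. On the right we use dominated convergence and \eqref{gk}. The result is
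\[
J(\phi_K)\prod_i\frac1{1-x_i^2}\prod_{i<j}\frac{1-tx_ix_j}{1-x_ix_j}
=\prod_{i<j}\frac{1-tx_i/x_j}{1-x_i/x_j}\ \prod_{i,j}\frac{1-tx_ix_j}{1-x_ix_j},
\]
that is, $J(\phi_K)=\zeta/\beta$.

The last assertion is a volume computation. Let $K_m^1\subset K_m$ be the kernel of reduction modulo $\varpi$, and let $P_n^-$ be the lower triangular subgroup of $G_n$. The support of $\phi_B$ is $PK^1$, and its elements factor uniquely as an element of $P$ times a lower unipotent element of $K^1$. Comparing blocks, we see that \eqref{conj} lies in $PK^1$ exactly when
\[
X\in\varpi\Mat_n(\oo)\qquad\text{and}\qquad g\in P_nK_n^1\cap P_n^-K_n^1.
\]
This intersection is $A_nK_n^1$, since $P_n^-K_n^1=P_n^-(N_n\cap K_n^1)$ meets $P_n$ in $A_n(N_n\cap K_n^1)$. On this set the integrand $\phi_B(\xi s\xi^{-1})\Psi(s)^{-1}$ equals $1$. The volume of the set modulo $A_n$ is
\[
q^{-n^2}\,\frac{(q-1)^n}{\#\GL_n(\mathbb F_q)}=\frac{q^{-n(2n-1)}}{v}.\qedhere
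\]
\end{proof}

\section{Rational continuation}\label{seccont}

Since we already know the values of $J$ on all translates of $\phi_K$, its continuation requires only Cramer's rule.

\begin{proposition}\label{propcont}
The functionals $\beta J$, $x\in D$, extend to a rational family $\Lambda^\circ_\chi$ of Shalika functionals. It is regular wherever $\zeta(x)\ne0$, and $\Lambda^\circ_\chi(\phi_K)=\zeta$.
\end{proposition}

\begin{proof}
For fixed $g\in G$ and $\phi\in V$, the Iwasawa decomposition shows that $R_g\phi$, as a function of $x$, belongs to $V\otimes\mathbb C[x_1^{\pm1},\dots,x_n^{\pm1}]$. Also, $\beta J(R_g\phi_K)$ is given on $D$ by a Laurent polynomial, by Proposition \ref{propJ} and part (i) of the theorem.

Fix a point $x_0$ with $\zeta(x_0)\ne0$ and a vector $\phi\in V$. Let $K'\subset K$ be an open subgroup fixing $\phi$. By Kato's criterion there are $g_i\in G$ such that the vectors
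\[
\phi_i(x)=\int_{K'}R_{kg_i}\phi_K\,dk
\]
form a basis of the finite-dimensional space $V^{K'}$ at $x=x_0$. By Cramer's rule, $\phi=\sum_ic_i(x)\phi_i(x)$ with rational functions $c_i$ regular at $x_0$. Each $\phi_i(x)$ is a finite combination of translates of $\phi_K$ with constant coefficients. Therefore
\[
\beta J(\phi)=\sum_ic_i(x)\,\beta J(\phi_i(x))
\]
agrees, on a dense open subset of $D$, with a rational function regular at $x_0$. Such a subset is Zariski dense, so this function does not depend on the choices made. We call it $\Lambda^\circ_\chi(\phi)$.

Linearity in $\phi$, the relations $\Lambda_\chi^\circ(R_s\phi)=\Psi(s)\Lambda_\chi^\circ(\phi)$, and the equality $\Lambda^\circ_\chi(\phi_K)=\zeta$ are identities between rational functions. They hold generically on $D$, and hence identically.
\end{proof}

We can now finish the proof of Theorem \ref{thm}. Put $\Lambda_\chi=v\Delta\,\Lambda^\circ_\chi$. Then $\Omega(1)=v\Delta\zeta$, so (i) gives \eqref{main}. By Proposition \ref{propJ},
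\[
\Lambda_\chi(R_{\xi^{-1}}\phi_B)=q^{-n(2n-1)}\Delta\beta,
\]
which is \eqref{norm} by \eqref{weyl}. This proves (ii).

If $\zeta(x)\ne0$, then $\phi_K$ generates $I(\chi)$. A Shalika functional is then determined by $\Omega$, and so, by (i), by $\Omega(1)$. As $\Lambda^\circ_\chi(\phi_K)\neq0$, the space of these functionals has dimension one. The right side of \eqref{main} is $v\Delta\zeta\,\delta^{1/2}(g_\lambda)p_\lambda$, and $p_0=1$. So it is non-zero for some partition $\lambda$ exactly when $\Delta(x)\zeta(x)\ne0$, and in that case $\Lambda_\chi(\phi_K)\ne0$. Together with Kato's criterion, this proves (iii). \qed

\section{A remark on Macdonald's formula}\label{secremark}

Formula \eqref{mac} is often proved with the Casselman basis. To show that this tool has not entered indirectly, we recall the well-known elementary argument for $\GL_n$ (compare \cite[Ch.~III, \S3 and Ch.~V]{M}).

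Let $\omega(\mu)$ and $M(\mu)$ denote the left and right sides of \eqref{mac}, for arbitrary $\mu\in\mathbb Z^n$. The function $g\mapsto\int_{K_n}\phi_y(kg)\,dk$ is bi-invariant under $K_n$ and has $T_r$-eigenvalue $\sigma_r(y)$. So $\omega$ is symmetric, and for dominant $\lambda$ formula \eqref{hecke} reads
\begin{equation}\label{recA}
\sum_{\epsilon\in\{0,1\}^n,\ |\epsilon|=r}\delta_n^{-1/2}(\varpi^\epsilon)\,\omega(\lambda+\epsilon)=\sigma_r(y)\,\omega(\lambda).
\end{equation}
The function $M$ satisfies the same equation, because $\sum_\epsilon y^\epsilon=\sigma_r(y)$ is symmetric in $y$.

Suppose that $\mu_{i+1}=\mu_i+1$, and let $\mu'$ be obtained by exchanging these two entries. Then $\delta_n^{1/2}(\varpi^{\mu'})=t\,\delta_n^{1/2}(\varpi^\mu)$. Hence $M(\mu)-M(\mu')$ is the symmetrization of
\[
\frac{(y_{i+1}-ty_i)(y_i-ty_{i+1})}{y_i-y_{i+1}}
\]
times a function symmetric in $y_i$ and $y_{i+1}$, and so it is zero. Such exchanges suffice to sort $\lambda+\epsilon$ into decreasing order. Thus $\omega$ and $M$ obey the same recursion on dominant weights.

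This recursion is triangular, exactly as in the case $\epsilon''=0$ of Proposition \ref{proprec}, so $M=M(0)\,\omega$ on partitions. The case $r=n$ of \eqref{recA} extends this to all dominant weights. Finally, $M(0)=1$ is the elementary identity \cite[Ch.~III, (1.4)]{M}.

\end{document}
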